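\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\extd}{\mathrm{d}}

\begin{document}

\begin{center}
{\LARGE CALCULI ON QUANTUM PRINCIPAL BUNDLES\\[4pt] AND THE MODULAR LAW}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
Brzezi\'nski and Majid construct a differential calculus on the total space
of a quantum principal bundle from a calculus on the fibre, a choice of
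horizontal forms and a universal connection. We give a short proof of their
theorem. The horizontal relations forced by the connection are shown to be
the intersection of two invariant subbimodules, after which the modular law
applies. The same argument shows that the construction produces every bundle
calculus to which the connection descends, each exactly once.
\end{quote}

\section{Introduction}

In the gauge theory of \cite{BM93}, a principal bundle is an algebra $P$ on
which a Hopf algebra $H$ coacts, and its base is the subalgebra $M$ of
invariants. These algebras do not come with preferred differential forms, so
calculi on them have to be chosen compatibly. The main theorem of
Brzezi\'nski and Majid in \cite[Theorem~3.2]{BM98} provides such a choice.
Its input is a right ideal $\CQ$ describing a bicovariant calculus on $H$, a
connection $\omega_U$ for the universal calculus, and a subbimodule
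$\CN_\hor$ of horizontal relations. The last of these must contain a certain
space $\CN_0$, given by explicit generators. The output is a bundle calculus
on $P$ with the prescribed horizontal and fibre parts, to which $\omega_U$
descends.

The proof in \cite{BM98}, which is the only one known to us, works with these
generators. Three separate calculations show that $\CN_0$ is a subbimodule,
that it is horizontal and that it is invariant, the last by iterated
coproducts and antipode cancellations. The bundle property is then obtained
from a general criterion, for which Hajac gives a snake lemma proof in
\cite{Haj97}. The fact that no horizontal relations arise beyond $\CN_\hor$
is left implicit.

Our proof rests on the observation that
\[ \CN_0\;=\;P\omega_U(\CQ)P\;\cap\;P(\Omega^1M)P . \]
This takes a few lines to prove. The three properties of $\CN_0$ then need no
calculation, since the right hand side is an intersection of invariant
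subbimodules, one of which is the space of horizontal forms. Dedekind's
modular law identifies the horizontal part of the new calculus and also gives
a converse to the theorem. We use no result from the literature in the proof,
and neither the coproduct nor the antipode of $H$ is ever expanded in it.

Several ingredients are not new. The inclusion $\subseteq$ in the formula
above, equation (\ref{chiW}) below and the descent of the connection are in
\cite{BM98}. The vertical projection of a connection is from \cite{BM93}, and
the exactness step is an elementwise form of the criterion in \cite{Haj97}.
What we add is the reverse inclusion and the use of the resulting equality as
the basis of the proof. In related work, Majid \cite{Maj02} constructs a
calculus on tensor product bundles directly, and Del Donno, Latini and Weber
\cite{DLW} study the descent of strong connections to a given calculus.
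Bhattacharjee \cite{Bha} also imposes relations coming from a connection
form, but with all horizontal forms set to zero.

Section~2 collects the definitions. Section~3 contains the proof and the
converse. In Section~4, which is not needed for the proof, we read off
$\CN_0$ for tensor product and homogeneous bundles. We work over any field,
with unital algebras. The coproduct, counit and antipode of a Hopf algebra
are $\Delta,\epsilon,S$, and we write $\Delta h=h_{(1)}\otimes h_{(2)}$ with
the sum suppressed. Products of subspaces denote linear spans of products.

\section{Preliminaries}

The definitions in this section are those of \cite{BM93,BM98}. The universal
calculus $\Omega^1P$ of an algebra $P$ is the kernel of the product
$P\otimes P\to P$, with $\extd_Uu=1\otimes u-u\otimes1$. A subbimodule $\CN$
of it defines a calculus $\Omega^1(P)=\Omega^1P/\CN$, with quotient map
$\pi_\CN$ and differential $\extd=\pi_\CN\circ\extd_U$.

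Let $P$ be a right $H$-comodule algebra, with coaction
$\Delta_Rv=v_{(0)}\otimes v_{(1)}$, and let
$M=\{u\in P\mid\Delta_Ru=u\otimes1\}$. We give $\Omega^1P\subset P\otimes P$
the tensor product coaction, and call a subspace $V$ {\em invariant} if
$\Delta_RV\subseteq V\otimes H$. A calculus is {\em covariant} if its
subbimodule $\CN$ is invariant; it then inherits a coaction making $\pi_\CN$
a comodule map. Define
\[ \chi:\Omega^1P\to P\otimes\ker\epsilon,\qquad
   \chi(u\otimes v)=uv_{(0)}\otimes v_{(1)} . \]
As $\Delta_R$ is an algebra map on $P$, for $u,v\in P$ and $x\in\Omega^1P$ we
have
\begin{equation}\label{mult}
\Delta_R(uxv)=\Delta_R(u)\Delta_R(x)\Delta_R(v),\qquad
\chi(uxv)=(u\otimes1)\chi(x)\Delta_R(v).
\end{equation}
By the first identity, $PVP$ is invariant whenever $V$ is. Sums and
intersections of invariant subspaces are invariant, the latter because
$(V\otimes H)\cap(V'\otimes H)=(V\cap V')\otimes H$ over a field.

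A bicovariant calculus on $H$ is specified \cite{Wor} by a right ideal
$\CQ\subseteq\ker\epsilon$ which is a subcomodule for the adjoint coaction
$\Ad(h)=h_{(2)}\otimes(Sh_{(1)})h_{(3)}$. We write $\pi_\CQ$ for the quotient
map to $\ker\epsilon/\CQ$, and give this space the quotient coaction.

\begin{defin}\label{bundle}
Let $\CN$ be an invariant subbimodule of $\Omega^1P$ with
$\chi(\CN)\subseteq P\otimes\CQ$, so that $\chi$ induces a map
\[ \chi_\CN:\Omega^1(P)\to P\otimes(\ker\epsilon/\CQ),\qquad
   \chi_\CN\circ\pi_\CN=(\id\otimes\pi_\CQ)\circ\chi . \]
Then $P(M,H,\CN,\CQ)$ is a {\em quantum principal bundle} if $\chi_\CN$ is
onto and $\ker\chi_\CN=P(\extd M)P$. A {\em connection} on it is a comodule
map $\omega:\ker\epsilon/\CQ\to\Omega^1(P)$ with
$\chi_\CN\circ\omega=1\otimes\id$.
\end{defin}

The case $\CN=0$, $\CQ=0$ is a bundle $P(M,H)$ {\em with the universal
calculus}. Here $\chi$ is onto with kernel $P(\Omega^1M)P$, and a connection
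is a comodule map $\omega_U:\ker\epsilon\to\Omega^1P$ with
$\chi(\omega_U(h))=1\otimes h$. Flatness of $P$ over $M$, which is also asked
for in \cite{BM98}, does not depend on the calculi and will play no part.

Finally, the modular law states that for subspaces $A,B,C$ of a vector space,
\begin{equation}\label{modular}
(A+B)\cap C=A+(B\cap C)\qquad\text{if } A\subseteq C .
\end{equation}
It holds because, for $a\in A$, we have $a+b\in C$ exactly when $b\in C$.

\section{Differential Calculi from a Connection}

Fix a bundle $P(M,H)$ with the universal calculus, a connection $\omega_U$ on
it and a right ideal $\CQ$ as above. Put
\[ \CK=P(\Omega^1M)P=\ker\chi,\qquad \CW=P\omega_U(\CQ)P . \]
Both are invariant subbimodules, since $\Omega^1M$ consists of invariant
elements and $\omega_U(\CQ)$ is the image of a subcomodule under a comodule
map. As in \cite{BM98}, let $\CN_0$ be the linear span of the elements
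\[ h_\omega(u,q,v)=uv_{(0)}\,\omega_U(qv_{(1)})-u\,\omega_U(q)\,v,
   \qquad u,v\in P,\quad q\in\CQ . \]

\begin{lemma}\label{key}
We have $\chi(\CW)=P\otimes\CQ$ and $\CN_0=\CW\cap\CK$. In particular,
$\CN_0$ is an invariant subbimodule contained in $\CK$.
\end{lemma}

\begin{proof}
By (\ref{mult}), and since $\CQ$ is a right ideal,
\begin{equation}\label{chiW}
\chi(u\,\omega_U(q)\,v)=uv_{(0)}\otimes qv_{(1)}\in P\otimes\CQ .
\end{equation}
The case $v=1$ shows that $\chi(\CW)$ is all of $P\otimes\CQ$.

The map $\sigma(u\otimes h)=u\,\omega_U(h)$ is a right inverse of $\chi$, so
$\Pi=\sigma\circ\chi$ is a projection of $\Omega^1P$ with kernel $\CK$. It
preserves $\CW$, because $\Pi(\CW)=P\omega_U(\CQ)$. By (\ref{chiW}),
\[ h_\omega(u,q,v)=(\Pi-\id)(u\,\omega_U(q)\,v), \]
and hence $\CN_0=(\id-\Pi)(\CW)$. Now $\id-\Pi$ maps $\CW$ into $\CW\cap\CK$
and is the identity on $\CW\cap\CK$, so this image is $\CW\cap\CK$.
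\end{proof}

\begin{theorem}[Brzezi\'nski and Majid]\label{main}
Let $\CN_\hor$ be an invariant subbimodule with
$\CN_0\subseteq\CN_\hor\subseteq P(\Omega^1M)P$, and put
\[ \Omega^1_\hor=P(\Omega^1M)P/\CN_\hor,\qquad
   \CN=\CN_\hor+P\omega_U(\CQ)P . \]
Then $\Omega^1(P)=\Omega^1P/\CN$ is a covariant calculus with the following
properties.
\begin{enumerate}
\item[(i)] $P(M,H,\CN,\CQ)$ is a quantum principal bundle.
\item[(ii)] $\pi_\CN$ identifies $\Omega^1_\hor$ with $P(\extd M)P$, as a
bimodule and a comodule.
\item[(iii)] $\pi_\CN\circ\omega_U$ descends to a connection $\omega$ on this
bundle.
\item[(iv)] Every calculus on $P$ in which $\CN_\hor$ and $\omega_U(\CQ)$
vanish is a quotient of $\Omega^1(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
As a sum of invariant subbimodules, $\CN=\CN_\hor+\CW$ is an invariant
subbimodule. Since $\CN_\hor\subseteq\CK=\ker\chi$, Lemma~\ref{key} and the
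modular law give
\begin{equation}\label{two}
\chi(\CN)=\chi(\CW)=P\otimes\CQ,\qquad
\CN\cap\CK=\CN_\hor+(\CW\cap\CK)=\CN_\hor .
\end{equation}

(i) By the first equation in (\ref{two}), $\chi_\CN$ is defined and
$\chi^{-1}(P\otimes\CQ)=\CN+\CK$. Thus $\chi_\CN$ has kernel
$\pi_\CN(\CN+\CK)=\pi_\CN(\CK)=P(\extd M)P$. It is onto because $\chi$ is.

(ii) The bimodule and comodule map $\pi_\CN$ takes $\CK$ onto $P(\extd M)P$.
Its kernel on $\CK$ is $\CN_\hor$, by the second equation in (\ref{two}).

(iii) Since $\omega_U(\CQ)\subseteq\CN$, the comodule map
$\pi_\CN\circ\omega_U$ factors as $\omega\circ\pi_\CQ$ for a comodule map
$\omega$. For $h\in\ker\epsilon$ we have
\[ \chi_\CN(\omega(\pi_\CQ(h)))=(\id\otimes\pi_\CQ)(\chi(\omega_U(h)))
   =1\otimes\pi_\CQ(h). \]

(iv) A subbimodule containing $\CN_\hor$ and $\omega_U(\CQ)$ contains $\CN$.
\end{proof}

By Lemma~\ref{key}, both $\CN_\hor=\CN_0$ and $\CN_\hor=\CK$ are allowed.
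They give $\CN=\CW$ and $\CN=\CW+\CK$, the {\em maximal} and {\em minimal}
calculi of \cite{BM98}. A second use of the modular law shows that the
theorem accounts for all compatible calculi, so that the hypothesis
$\CN_0\subseteq\CN_\hor$ cannot be weakened.

\begin{corol}
The assignment $\CN_\hor\mapsto\CN_\hor+\CW$ is a bijection from the
invariant subbimodules between $\CN_0$ and $\CK$ to the set of $\CN$ for
which $P(M,H,\CN,\CQ)$ is a quantum principal bundle and
$\pi_\CN\circ\omega_U$ descends to $\ker\epsilon/\CQ$. Its inverse is
$\CN\mapsto\CN\cap\CK$.
\end{corol}

\begin{proof}
In view of Theorem~\ref{main} and (\ref{two}), only surjectivity remains. Let
$\CN$ be in the second set. Descent gives $\CW\subseteq\CN$, and
$\chi(\CN)\subseteq P\otimes\CQ=\chi(\CW)$ gives $\CN\subseteq\CW+\CK$. By
(\ref{modular}),
\[ \CN=(\CW+\CK)\cap\CN=\CW+(\CK\cap\CN), \]
and $\CK\cap\CN$ is an invariant subbimodule containing $\CK\cap\CW=\CN_0$.
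\end{proof}

\begin{remark}
A variant mentioned after the theorem in \cite{BM98} starts from any comodule
algebra $P$, with $\omega_U$, $\CQ$ and $\CN_\hor$ as above, and assumes
$\ker\chi_\CN=P(\extd M)P$ in place of the universal bundle property. This
reduces to Theorem~\ref{main}. Indeed, $\chi$ is onto since it has the right
inverse $\sigma$, and $P(\Omega^1M)P\subseteq\ker\chi$ always holds. The
proofs of the equalities in Lemma~\ref{key} and of (\ref{two}) apply
unchanged with $\ker\chi$ for $\CK$. The assumption gives
$\ker\chi\subseteq P(\Omega^1M)P+\CN$, so (\ref{modular}) and (\ref{two})
yield
\[ \ker\chi=P(\Omega^1M)P+(\CN\cap\ker\chi)=P(\Omega^1M)P+\CN_\hor
   =P(\Omega^1M)P . \]
Hence $P(M,H)$ is a bundle with the universal calculus; compare \cite{Haj97}.
\end{remark}

\section{Tensor Product and Homogeneous Bundles}

Lemma~\ref{key} also lets one find $\CN_0$ without handling its generators.
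On the tensor square of any Hopf algebra, let
$\theta(g\otimes h)=gSh_{(1)}\otimes h_{(2)}$, with inverse
$\theta^{-1}(g\otimes h)=gh_{(1)}\otimes h_{(2)}$. The subbimodule of
$\Omega^1H$ corresponding to $\CQ$ is $\CN_H=\theta(H\otimes\CQ)$ \cite{Wor}.

\begin{example}
Let $P=M\otimes H$ with $\Delta_R=\id\otimes\Delta$, and reorder
$P\otimes P$ as $M\otimes M\otimes H\otimes H$. For the trivial connection
$\omega_U(h)=1\otimes1\otimes\theta(1\otimes h)$ we have
$\CK=\Omega^1M\otimes H\otimes H$ and $\CW=M\otimes M\otimes\CN_H$. Therefore
\[ \CN_0=\Omega^1M\otimes\CN_H . \]
For any subbimodule $\CN_M\subseteq\Omega^1M$ we may thus take
$\CN_\hor=\CN_M\otimes H\otimes H+\Omega^1M\otimes\Omega^1H$. The resulting
calculus is the one in \cite[Proposition~3.1]{Maj02}.
\end{example}

\begin{example}
Let $\pi:P\to H$ be a Hopf algebra surjection for which
$\Delta_R=(\id\otimes\pi)\circ\Delta$ gives a bundle with the universal
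calculus. Suppose that $\omega_U(h)=\theta(1\otimes i(h))$ is a connection,
where $i:\ker\epsilon_H\to\ker\epsilon_P$ is a linear section of $\pi$. Since
$\chi=(\id\otimes\pi)\circ\theta^{-1}$, we have
$\theta^{-1}(\CK)=P\otimes\ker\pi$. Since $(P\otimes1)\Delta(P)=P\otimes P$,
we also have
\[ \theta^{-1}(\CW)=(P\otimes i(\CQ))\Delta(P)=P\otimes i(\CQ)P . \]
Hence $\CN_0=\theta(P\otimes\CQ_0)$ with
\[ \CQ_0=i(\CQ)P\cap\ker\pi . \]
This is the right ideal described by generators in
\cite[Proposition~3.5]{BM98}.
\end{example}

\end{document}
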